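\documentclass[12pt]{article}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Nonstandard CP violation from the $D^\ast$ alignment\\[2mm] in $B\to D_sD^\ast\pi$ decays}
\vspace*{0.5cm}
\begin{abstract}
We show that a nonstandard weak phase in $b\to c\bar cs$ transitions can be extracted from $B^\pm\to D_sD^\ast\pi$ decays with no amplitude model and no condition on the $D^\ast_{(s)}$ widths. The $D^\ast$ alignment in any region of the Dalitz plot confines the phase to an optimal interval, which collapses as the region shrinks. The statistical error is obtained in closed form. For a benchmark with the physical $D_1(2420)$ and $D_2^\ast(2460)$ parameters it is below $9.3/\sqrt N$ radians for $N$ events, whatever the strong phases. In the multihiggs scenario previously considered for $B\to D_sD^0\pi^0$, the signal is 2.6 times larger than in that channel. With the physical $D_s^\ast$ width, the gain in information per event is about two orders of magnitude.
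\end{abstract}
\end{center}
\vspace*{0.5cm}

In the Standard Model (SM), all sizable $b\to c\bar cs$ amplitudes share one weak phase, so a relative weak phase between two of them would point to new physics. Rate asymmetries in $B^-\to D_s^{(\ast)-}D^{(\ast)0}$ have been measured~\cite{ACP}, but their interpretation depends on unknown strong phases. To avoid this problem, Refs.~\cite{S,EGMS} proposed a Dalitz plot fit of $B\to D_sD^0\pi^0$, which gives the weak phase $\theta$ between the $D^{\ast0}$ and $D_s^\ast$ channels. For widths of 100~keV, the simulation of Ref.~\cite{EGMS} finds an error of $1.7^\circ$ on the relative phase with $10^5$ events of one charge. This corresponds to $1.2^\circ$ on $\theta$ with $2\times10^5$ events of both charges.

That proposal has two limitations. The $D_s^\ast$ width is now known from lattice QCD to be about 0.06~keV~\cite{lattice}, three orders of magnitude below the required value. In addition, the result rests entirely on the assumed line shapes. Indeed, for any two Dalitz densities $p_\pm$ and any $\theta$ with $\sin\theta\neq0$, the equations $e^{\pm i\theta}A_0+A_s=\sqrt{p_\pm}$ can be solved for the channel amplitudes $A_0$ and $A_s$.

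Here we remove both limitations by using $B^+\to D_s^+D^{\ast-}\pi^+$, $D^{\ast-}\to\bar D^0\pi^-$, and its conjugate. LHCb has reconstructed about $10^3$ of these decays~\cite{LHCb}. The two interfering amplitudes are now distinguished by parity instead of by their line shapes. We obtain their relative weak phase $\phi$ for arbitrary hadronic amplitudes, Eqs.~(\ref{main}) and (\ref{point}). We then give its statistical error, Eqs.~(\ref{exact}) and (\ref{guar}), and its relation to $\theta$, Eq.~(\ref{gain}). All results are analytic.

Several ingredients are known. Triple products probe weak phases between amplitudes of opposite parity in $B\to VV$~\cite{TP,Kagan}, and interference terms can be used there to eliminate hadronic unknowns~\cite{LSS}. The complementary strong-phase dependence of T-odd and T-even asymmetries is discussed in Refs.~\cite{DG}. The overlap of excited charmed mesons was used as a source of strong phases by Sinha~\cite{Sinha}, and by Aloni, Grossman and Soffer~\cite{AGS} for scalar couplings in $b\to c\tau\bar\nu$. The latter is the closest precedent for our choice of final state. We also use the ideas behind coherence factors and optimal observables~\cite{AS}. To our knowledge, the optimal interval, the error formulas and the application to $b\to c\bar cs$ are new.

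\medskip

Let $q=\pm1$ be the charge of the $B$ meson and $x$ a point of the Dalitz plot. In the $D^\ast$ rest frame, the momenta of the $D_s$ and of the bachelor pion span a plane. From them we build orthonormal vectors $\hat e_1,\hat e_2$ in this plane, and we set $\hat e_3=q\,\hat e_1\times\hat e_2$. The components $n_i$ of the direction of the $D$ meson along these axes are unchanged by CP, while parity reverses $n_3$ only. Since $D^\ast\to D\pi$ is a P wave, the amplitude is linear in $\hat n$. Its $n_3$ term comes from the parity-conserving part of the weak Hamiltonian and the other two from the parity-violating part, whatever the final state interactions.

Our one dynamical hypothesis is that each of these two parts carries a single weak phase. We show below that this holds in the framework of Ref.~\cite{EGMS}. The normalized distribution is then
\be
p_q(x,\hat n)=\frac{3}{4\pi}\left|A_1(x)\,n_1+A_2(x)\,n_2+e^{iq\phi}A_3(x)\,n_3\right|^2,
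\qquad \int dx\,|\vec A|^2=1 ,
\label{pdf}
\ee
where the $A_i$ are arbitrary continuous complex functions.

Take any region $\Delta$ of the Dalitz plot and define $(f,g)=\Re\int_\Delta dx\,fg^\ast$. Sum the quantity $(5n_in_j-\delta_{ij})/2$ over the events of charge $q$ in $\Delta$, and divide by the total number of events of that charge. The fourth moments of $\hat n$ on the sphere show that the entries of this alignment tensor measure
\be
M_{ij}=(A_i,A_j),\qquad \beta=(A_3,A_3),\qquad r_{q,i}=(A_i,e^{iq\phi}A_3),\qquad i,j=1,2 .
\ee
For $\beta>0$ we form the two-component vectors $v_q=(\beta M)^{-1/2}r_q$, with the inverse taken on the range of $M$. Each $v_q$ can be computed from the sample of charge $q$ alone and does not depend on its normalization, so production asymmetries drop out. Our first result is the following.

{\em In every region, and for all hadronic amplitudes,}
\be
\left|\,\cos2\phi-v_+\!\cdot v_-\right|\;\le\;\sqrt{(1-v_+^2)(1-v_-^2)}\; .
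\label{main}
\ee
{\em No stronger constraint on $\phi$ follows from the two alignment tensors of that region.}

To prove this, regard the complex functions on $\Delta$ as a real vector space with scalar product $(\cdot,\cdot)$. The vectors $u_q=e^{iq\phi}A_3/\sqrt\beta$ have unit length, and $(u_+,u_-)=\cos2\phi$. Their projections on the real span of $A_1,A_2$ have orthonormal coordinates $v_\pm$. The components orthogonal to this span therefore have lengths $(1-v_\pm^2)^{1/2}$ and scalar product $\cos2\phi-v_+\cdot v_-$. The Schwarz inequality gives Eq.~(\ref{main}).

Conversely, let $\phi'$ satisfy Eq.~(\ref{main}). In ${\bf R}^2\oplus{\bf R}^2$ we can then choose unit vectors $u'_\pm=(v_\pm,w_\pm)$ with scalar product $\cos2\phi'$, by adjusting the angle between $w_+$ and $w_-$. Let $A'_1,A'_2$ be the rows of $M^{1/2}$, placed in the first ${\bf R}^2$. An orthogonal transformation brings $u'_\pm$ to $(\cos\phi',\pm\sin\phi',0,0)$. Now identify ${\bf R}^4$ with ${\bf C}^2$, and ${\bf C}^2$ with the span of two continuous functions on $\Delta$ that have unit norm and disjoint supports. Then $\sqrt\beta\,u'_\pm=e^{\pm i\phi'}A'_3$ for a single function $A'_3$, and the amplitudes $A'_i$ reproduce $M$, $\beta$ and $r_\pm$. This proves optimality.

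When $\Delta$ shrinks to a point with $A_3\ne0$, the vector space becomes ${\bf C}={\bf R}^2$. If $\det M\neq0$, then $A_1$ and $A_2$ span it, so $v_\pm^2=1$ and
\be
\cos2\phi=\frac{r_+^{T}M^{-1}r_-}{\beta}\; .
\label{point}
\ee
The right-hand side must be the same at all such points, which tests the hypothesis. If instead $M$ has rank one, $(A_1,A_2)A_3^\ast$ is a real vector times a phase $e^{i\delta(x)}$. Then $v_\pm=\cos(\delta\mp\phi)$ along that vector, and Eq.~(\ref{main}) is an equality with roots $\cos2\phi$ and $\cos2\delta(x)$.

It follows that {\em the distributions determine $\cos2\phi$ uniquely, unless $(A_1,A_2)A_3^\ast$ is everywhere a real vector times $e^{\pm i\delta}$ with one constant $\delta$.} A relative phase that varies across a resonance excludes this exception. The remaining ambiguities, $\phi\to\phi+\pi$ and $\phi\to-\phi$, correspond to $A_3\to-A_3$ and $\vec A\to\vec A^\ast$. The second is removed by the known direction of the phase motion of a resonance.

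\medskip

We turn to the accuracy of the measurement. We take $N/2$ events of each charge, with uniform acceptance and no background. With $\vec W=\Im(\vec AA_3^\ast)$, Eq.~(\ref{pdf}) gives at $\phi=0$
\be
\partial_\phi\ln p_q=q\,\frac{2n_3\,\hat n\cdot\vec W}{|\vec A\cdot\hat n|^2}\; .
\label{score}
\ee
This is odd in $q$, whereas the derivative with respect to any hadronic parameter is even. The Fisher matrix is thus block diagonal at the SM point. In any regular parametrization of the $A_i$, however flexible, the asymptotic error is $(N{\cal I})^{-1/2}$, where ${\cal I}$ is the mean square of Eq.~(\ref{score}). Fitting the hadronic amplitudes costs nothing at this order.

The angular integral in ${\cal I}$ can be done exactly. Write $\vec A=e^{i\chi}(\xi_1\hat u_1+i\xi_2\hat u_2)$, with $\xi_{1,2}\geq0$ and $\hat u_k$ a real orthonormal frame. Let $y_k=\hat e_3\cdot\hat u_k$ and $\Sigma=\xi_1+\xi_2$. In this frame $\vec W=\xi_1\xi_2(-y_2,y_1,0)$. In polar angles $(\eta,\psi)$ about $\hat u_3$ we have $|\vec A\cdot\hat n|^2=Q\sin^2\eta$, where $Q=\xi_1^2\cos^2\psi+\xi_2^2\sin^2\psi$, and
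\[
\frac{n_3\,\hat n\cdot\vec W}{\xi_1\xi_2\sin\eta}=\sin\eta\left[\frac{y_1^2-y_2^2}{2}\sin2\psi-y_1y_2\cos2\psi\right]+y_3\cos\eta\,(y_1\sin\psi-y_2\cos\psi) .
\]
The averages over $\psi$ of $\cos^2\psi/Q$, $\sin^2\psi/Q$ and $\sin^22\psi/Q$ are $1/(\xi_1\Sigma)$, $1/(\xi_2\Sigma)$ and $2/\Sigma^2$. Cross terms vanish by symmetry, and we find
\be
{\cal I}=\int dx\,\frac{4\xi_1\xi_2}{\Sigma^2}\Big[2(\xi_1^2+\xi_2^2)y_1^2y_2^2+\xi_1\xi_2(y_1^2-y_2^2)^2+\Sigma\,(\xi_1y_1^2+\xi_2y_2^2)\,y_3^2\Big] .
\label{exact}
\ee
The local alignment tensor has eigenvalues $\xi_1^2,\xi_2^2,0$ and eigenvectors $\hat u_k$. Hence ${\cal I}$ can be evaluated from charge-averaged data. The $D^\ast$ and $D_s^\ast$ widths do not appear.

To obtain a number we specialize to $D^\ast\pi$ waves with $J^P=1^+$ and $2^+$. These contain the $D_1(2420)$, $D_1(2430)$ and $D_2^\ast(2460)$, which form the core of the LHCb model~\cite{LHCb}. Let $m$ be the $D^\ast\pi$ mass and $\vartheta$ its helicity angle, with $s=\sin\vartheta$, $c=\cos\vartheta$ and $dx=dm\,dc/2$. In terms of the $D^\ast$ helicity axes of Ref.~\cite{LHCb}, we choose $\hat e_1=s\hat z+c\hat x$ and $\hat e_2=c\hat z-s\hat x$. The angular functions in Table~1 of that paper become
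\be
A_1=\frac{3}{\sqrt2}\,sc\,F_1,\qquad A_2=\frac{3c^2-1}{\sqrt2}\,F_1+F_S,\qquad A_3=\sqrt{\frac{15}{2}}\,sc\,F_2 .
\label{waves}
\ee
Here $F_S(m)$ and $F_1(m)$ are the S and D waves with $J^P=1^+$, and $F_2(m)$ is the $2^+$ wave. The fractions $f_j=\int dm\,|F_j|^2$ add up to one. With this choice of axes, the poorly known S wave is absent from $A_1$.

Consider the triple-product observable
\be
O=q\,w(m)\,s^2c^2\,n_1n_3 ,
\ee
with a real weight $w$. At $\phi=0$ its mean vanishes for any amplitude and any weight, so mismodelling the amplitude cannot fake a signal.

On the sphere, $\langle n_1^2n_3^2\rangle=1/15$, $\langle n_1^4n_3^2\rangle=1/35$ and $\langle n_1^2n_2^2n_3^2\rangle=1/105$. The average of $s^4c^4$ over $c$ is $G=8/315$. With the weight $s^4c^4$, the means of $s^2c^2$, $3c^2-1$ and $(3c^2-1)^2$ are $30/143$, $4/11$ and $68/143$. Setting $Y=\Im(F_1F_2^\ast)$, we get for every $\phi$
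\be
\langle O\rangle=K\sin\phi,\qquad K=\frac{3\sqrt{15}}{5}\,G\int dm\,wY,\qquad
\langle O^2\rangle=\frac{3G}{35}\int dm\,w^2V ,
\ee
where
\begin{align}
V&=\frac{439}{429}|F_1|^2+\frac{225}{143}|F_2|^2+\frac13|F_S|^2+\frac{4\sqrt2}{33}\Re(F_1F_S^\ast)\nonumber\\
&\le k_1|F_1|^2+k_2|F_2|^2+\frac12|F_S|^2,\qquad k_1=1.07,\quad k_2=1.58 .
\end{align}
In the last step we used $(4\sqrt2/11)|F_1F_S|\le(16/121)|F_1|^2+|F_S|^2/2$.

Choose $w=Y/(k_1|F_1|^2+k_2|F_2|^2)$, so that $w^2\le1/(4k_1k_2)$. The sample mean of $O/K$ is an unbiased estimator of $\sin\phi$, with variance $\sigma^2\le\langle O^2\rangle/(NK^2)$. Since $8k_1k_2>13.5$, we conclude that {\em for every $N$, every $\phi$ and every S-wave line shape,}
\be
N\sigma^2\le\frac58\left(\frac1X+\frac{f_S}{13.5\,X^2}\right),\qquad
X=\int dm\,\frac{Y^2}{k_1|F_1|^2+k_2|F_2|^2}\; .
\label{guar}
\ee
By the Cram\'er--Rao inequality, the same expression bounds $1/{\cal I}$. In practice $F_1$ and $F_2$ are fitted to the charge-averaged data. The resulting error on $K$ multiplies $\sin\phi$ and does not contribute at the SM point.

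For the $D_1(2420)$ and $D_2^\ast(2460)$ we take $F_j=e^{i\delta_j}(f_j\gamma_j/\pi)^{1/2}/(m-\mu_j)$, with $\mu_j=m_j-i\gamma_j$, $\gamma_j=\Gamma_j/2$ and unknown production phases $\delta_j$. The integral $X$, extended over the real line, is then elementary. Define
\[
\lambda_1=\frac{k_2}{f_1\gamma_1},\qquad \lambda_2=\frac{k_1}{f_2\gamma_2},\qquad \lambda=\lambda_1+\lambda_2,\qquad t=\frac{\lambda_1}{\lambda}.
\]
Completing the square gives $k_1/|F_2|^2+k_2/|F_1|^2=\pi\lambda|m-\mu_0|^2$, where $\mu_0=m_0-i\gamma_0$ and
\[
m_0=tm_1+(1-t)m_2,\qquad \gamma_0^2=t\gamma_1^2+(1-t)\gamma_2^2+t(1-t)(m_2-m_1)^2 .
\]
The integrand of $X$ is $\sin^2\delta/(\pi\lambda|m-\mu_0|^2)$, where $\delta=\arg(F_1F_2^\ast)$ satisfies
\[
e^{2i(\delta-\delta_1+\delta_2)}=\frac{(m-\mu_1^\ast)(m-\mu_2)}{(m-\mu_1)(m-\mu_2^\ast)}=1+\frac{R_1}{m-\mu_1}+\frac{R_2}{m-\mu_2^\ast}\; .
\]
Integration by residues yields
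\be
X=\frac{1-\Re\big(e^{2i(\delta_1-\delta_2)}\kappa\big)}{2\lambda\gamma_0}\ \ge\ \frac{1-|\kappa|}{2\lambda\gamma_0},\qquad
\kappa=1+\frac{R_1}{\mu_0^\ast-\mu_1}+\frac{R_2}{\mu_0-\mu_2^\ast}\; .
\label{X}
\ee
The lower bound holds for all production phases.

We use $(m_1,\Gamma_1)=(2422.1,31.3)$~MeV and $(m_2,\Gamma_2)=(2461.1,47.3)$~MeV~\cite{PDG}, which give $R_1=(-18.84-12.32i)$~MeV and $R_2=(18.84+28.32i)$~MeV. The fractions are inputs of our benchmark. In the first row below they are those measured in the analogous decay $B^-\to D^{\ast+}\pi^-\pi^-$~\cite{pipi}, and the second row is more pessimistic. All remaining events are assigned to the S wave.
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$f_1$&$f_2$&$f_S$&$m_0-m_1$&$\gamma_0$&$\lambda$&$|\kappa|$&$X\geq$&$\sqrt N\sigma\leq$\\
&&&(MeV)&(MeV)&(MeV$^{-1}$)&&&\\
\hline
0.60&0.15&0.25&25.0&28.2&0.470&0.405&0.0224&7.2\\
0.60&0.10&0.30&28.4&27.8&0.621&0.416&0.0168&9.3\\
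\hline
\end{tabular}
\end{center}
The integrand of $X$ increases with $f_1$ and $f_2$. Within this benchmark, therefore,
\be
\sigma\le\frac{9.3}{\sqrt N}\qquad\mbox{for all strong phases, whenever }f_1\ge0.6,\ f_2\ge0.1 .
\label{num}
\ee
This number neglects other partial waves and the energy dependence of the widths. Equations~(\ref{main})--(\ref{exact}) involve neither approximation.

\medskip

Let us now relate $\phi$ to new physics. The hypothesis behind Eq.~(\ref{pdf}) holds to all orders in QCD if the Hamiltonian is $C{\cal O}+\tilde C\tilde{\cal O}$, with $\tilde{\cal O}$ the parity mirror of ${\cal O}$. The two parts are then proportional to $C\pm\tilde C$~\cite{Kagan}.

For scalar interactions we use generalized factorization, as in Ref.~\cite{EGMS}. Apart from annihilation, the only factorizable topology in our decay is $D_s$ emission. In units of $G_FV_{cb}V_{cs}^\ast/\sqrt2$, the relevant color-allowed operators are
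\be
a\,(\bar cb)_{V-A}(\bar sc)_{V-A}+\big[g_L\,\bar c(1-\gamma_5)b+g_R\,\bar c(1+\gamma_5)b\big]\,\bar s(1+\gamma_5)c .
\ee
Reversing the chirality of the last factor only changes the sign of its matrix element. Multihiggs penguins give $a=a_1+a_4$, $g_L=-2a_6$ and $g_R=0$.

Let $p$ be the $D_s$ momentum. Between the $B$ and $D^\ast\pi$ states, the quark equations of motion give $p^\mu\bar c\gamma_\mu b=(m_b-m_c)\bar cb$ and $p^\mu\bar c\gamma_\mu\gamma_5b=-(m_b+m_c)\bar c\gamma_5b$. Between the vacuum and the $D_s$ they give $p^\mu\bar s\gamma_\mu\gamma_5c=(m_c+m_s)\bar s\gamma_5c$. The $B^-$ amplitude is therefore proportional to
\be
z_S\,p^\mu\langle D^\ast\pi|\bar c\gamma_\mu b|B\rangle-z_P\,p^\mu\langle D^\ast\pi|\bar c\gamma_\mu\gamma_5b|B\rangle ,
\ee
where
\be
z_{S,P}=a-(g_R\pm g_L)\,r_{S,P},\qquad r_{S,P}=\frac{m_{D_s}^2}{(m_b\mp m_c)(m_c+m_s)}\; .
\ee
By parity, the first term feeds $A_{1,2}$ and the second feeds $A_3$. The factors $z_{S,P}$ are constant over the Dalitz plot because $p^2$ is fixed. This is Eq.~(\ref{pdf}) with $\phi=\arg(z_S/z_P)$, and all resonances and rescattering in the $D^\ast\pi$ system remain inside the matrix elements.

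In the same framework the phase of Refs.~\cite{S,EGMS} is $\theta=\arg(a/z_P)$. To first order in $a_6$,
\be
\phi=2(r_S+r_P)\,\Im\frac{a_6}{a}=\frac{2m_b}{m_b-m_c}\,\theta\simeq2.56\,\theta
\label{gain}
\ee
for $m_c/m_b=0.218$. For a pure $g_R$ coupling the ratio is instead $-2m_c/(m_b-m_c)\simeq-0.56$. Nonfactorizable terms would modify these calibrations, but cannot generate a signal without CP violation. The SM contribution with a different weak phase is estimated to be below 0.5\% of the amplitude~\cite{EGMS}.

Equations~(\ref{num}) and (\ref{gain}) give $\sigma(\theta)\le3.7/\sqrt N$ in the multihiggs case. With the $2\times10^5$ events assumed in Ref.~\cite{EGMS}, this is below $0.5^\circ$. The corresponding errors there are $1.2^\circ$ for widths of 100~keV and $1.0^\circ$ for widths of 1~MeV.

The gain is much larger when the physical $D_s^\ast$ width $\Gamma_s$ is used. For the density $p=|e^{iq\theta}A_0+A_s|^2$ one has $|\partial_\theta p|\le2\sqrt p\,\min(|A_0|,|A_s|)$. Normalizing the density, fitting other parameters and smearing the events can only reduce the information. Hence, for any window of half-width $d$ around the $D_s^\ast$ pole in $m(D_s\pi^0)$,
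\be
{\cal I}_\theta\le4\int dx\,\min\big(|A_0|^2,|A_s|^2\big)\le4\,\big[2hd+\tau(d)\big] .
\ee
Here $h$ bounds the mass spectrum of $|A_0|^2$ inside the window, and $\tau(d)$ is the integral of $|A_s|^2$ outside it. A Breit--Wigner peak with fraction $f_s$ has $\tau\le f_s\Gamma_s/(\pi d)$, and the best choice of $d$ gives
\be
{\cal I}_\theta\le8\sqrt{2hf_s\Gamma_s/\pi}\; .
\ee

The $D^{\ast0}$ band lies at $m(D_s\pi^0)>2.2$~GeV, so only its tail runs under the $D_s^\ast$. We take $h=10^{-3}$~MeV$^{-1}$, which exceeds the density of the whole sample spread evenly over the available 1.3~GeV. With $f_s\simeq0.06$~\cite{EGMS} and $\Gamma_s=0.06$~keV we obtain ${\cal I}_\theta\lesssim4\times10^{-4}$. The P-wave growth of the $D_s^\ast$ tail hardly affects this estimate: away from the peak, $(k/k_0)^3/(m-m_{D_s^\ast})^2$ is of order $10^4$~GeV$^{-2}$, with $k$ the pion momentum and $k_0$ its value at the pole, which adds about $10^{-5}$ to $\tau$.

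Thus $B\to D_sD^0\pi^0$ gives $\sigma(\theta)\gtrsim50/\sqrt N$ even with perfect resolution, or about $6^\circ$ for $2\times10^5$ events. In the multihiggs case our channel carries more than a hundred times as much information per event. This outweighs a visible branching ratio, about $10^{-3}$, that is up to ten times smaller, and the final state contains only charged tracks.

We close by comparing with other probes of the same couplings. In factorization, $B\to D_s^\ast D^\ast$ triple products are blind to $g_{L,R}$, because a scalar density cannot create a $D_s^\ast$. The tagged asymmetry in $B_s\to D_s^+D_s^-$~\cite{DsDs} fixes $\arg z_S$ to about $0.05$~rad, once the mixing phase is given. For a single operator this is currently more precise than our method, for which the existing $10^3$ events guarantee only about $17^\circ$ on $\phi$. That asymmetry, however, says nothing about $z_P$. Combining it with $\phi$ determines $\arg z_P$, and hence the imaginary parts of both scalar couplings. The errors derived here are statistical, and angular acceptance and backgrounds require a detector study.

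\begin{thebibliography}{99}

\bibitem{ACP} LHCb Collaboration, JHEP {\bf 09} (2023) 202, arXiv:2306.09945.

\bibitem{S} A.~Szynkman, arXiv:hep-ph/0412051.

\bibitem{EGMS} L.~N.~Epele, D.~G\'omez Dumm, R.~M\'endez-Galain and A.~Szynkman, arXiv:hep-ph/0312087.

\bibitem{lattice} G.~C.~Donald, C.~T.~H.~Davies, J.~Koponen and G.~P.~Lepage, arXiv:1312.5264; Y.~Meng {\it et al.}, arXiv:2401.13475.

\bibitem{LHCb} LHCb Collaboration, JHEP {\bf 08} (2024) 165, arXiv:2405.00098.

\bibitem{TP} G.~Valencia, Phys.\ Rev.\ D {\bf 39} (1989) 3339; A.~Datta and D.~London, arXiv:hep-ph/0303159.

\bibitem{Kagan} A.~L.~Kagan, arXiv:hep-ph/0407076.

\bibitem{LSS} D.~London, N.~Sinha and R.~Sinha, arXiv:hep-ph/0005248.

\bibitem{DG} G.~Durieux and Y.~Grossman, arXiv:1508.03054; J.-P.~Wang, Q.~Qin and F.-S.~Yu, arXiv:2211.07332.

\bibitem{Sinha} N.~Sinha, Phys.\ Rev.\ D {\bf 70} (2004) 097501.

\bibitem{AGS} D.~Aloni, Y.~Grossman and A.~Soffer, arXiv:1806.04146.

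\bibitem{AS} D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 68} (2003) 033003; Phys.\ Rev.\ D {\bf 45} (1992) 2405.

\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110} (2024) 030001.

\bibitem{pipi} LHCb Collaboration, arXiv:1911.05957.

\bibitem{DsDs} LHCb Collaboration, JHEP {\bf 01} (2025) 061, arXiv:2409.03009.

\end{thebibliography}

\end{document}
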